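\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\lip}[2]{{}_{#2}\langle #1\rangle}
\newcommand{\rip}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Imprimitivity for induced coactions]{A matrix proof of the
imprimitivity theorem for induced coactions of discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L55}

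\begin{abstract}
By writing crossed products as algebras of matrices, we give a short proof
of the imprimitivity theorem of Echterhoff and Quigg: if $\delta$ is a
coaction on $D$ of a quotient $G/N$ of a discrete group $G$, then
$\Ind D\times_{\Ind\delta}G$ and $D\times_\delta G/N$ are equivariantly
Morita equivalent. The two crossed products and the Echterhoff--Quigg
bimodule are blocks of one algebra of matrices over $D$, and $G$ acts by
permuting rows and columns. The same picture shows that the first crossed
product is the tensor product of the second with $\K(\ell^2(N))$.
\end{abstract}

\maketitle

\section{Introduction}

An action of a closed subgroup on a $C^*$-algebra can be induced to an action
of the whole group, and by a theorem of Green \cite[Theorem 17]{green} this
does not change the Morita equivalence class of the crossed product. For
coactions, quotient groups take the place of subgroups. Given a discrete
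group $G$ and a coaction $\delta$ of $G/N$ on $D$, Echterhoff and Quigg
\cite{eq} obtained a coaction $(\Ind D,G,\Ind\delta)$ by pulling the Fell
bundle of $\delta$ back to $G$. Their main result \cite[Theorem 4.1]{eq} is
the counterpart of Green's theorem: an explicit bimodule gives a Morita
equivalence
\[
\Ind D\times_{\Ind\delta}G\ \sim\ D\times_\delta G/N
\]
which respects the dual actions. In this paper we give a simpler proof of
this result, with the same bimodule, the same action on it, and no additional
hypotheses.

The proof in \cite{eq} has two stages. First the crossed products are shown
to be the enveloping $C^*$-algebras of certain section algebras, by
assembling a covariant pair from an arbitrary representation with the help of
weak operator limits. Then the bimodule axioms are checked in turn.
Positivity comes from approximate identities built out of inner products, and
boundedness of the module actions from the first stage. More general methods
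have appeared since. For separable bundles over countable groups one can
apply the equivalence theorem for Fell bundles over groupoids
\cite[Theorem 6.4]{mw}, after identifying the crossed products by
\cite[Theorem 5.1]{kmqw1}; this is the approach to imprimitivity theorems
proposed in \cite{kmqw2}. It leaves the algebraic axioms to be checked, and
passes the analysis to a result which rests on a disintegration theorem.
Vaes \cite{vaes} has a version for locally compact quantum groups, in which
the induced algebra is constructed by means of a generalized Landstad
theorem.

Our proof needs none of these results. It starts from the homomorphism
$\Ind D\to D$ which identifies each fiber of the pull-back with the fiber it
was copied from. This map is usually far from injective, but it is isometric
on every fiber, and a one-line estimate shows that this is enough to
represent $\Ind D\times_{\Ind\delta}G$ faithfully by $G\times G$ matrices
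\emph{over $D$}. The other crossed product consists of $G/N\times G/N$
matrices over $D$, and the bimodule consists of rectangular matrices. The
algebraic axioms, positivity and boundedness are then inherited from a
$C^*$-algebra which is given in advance.

The two devices we combine are known. The matrix picture of a crossed product
is its regular representation \cite{lprs,rae}. For graded rings it goes back
to Cohen and Montgomery \cite{cm} and Quinn \cite{quinn}, and for Fell
bundles it appears as Abadie's algebra of kernels \cite{abadie} and as Exel's
smash product \cite[Chapter 26]{exel}. Closest to our Lemma~\ref{matrix} are
Exel's observation that the smash product does not depend on the graded
algebra from which the entries are taken, and the equality of full and
reduced norms in \cite[Remark 2.11]{eq2}. Viewing a bimodule as an
off-diagonal block is the linking algebra technique of Brown, Green and
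Rieffel \cite{bgr}, used for actions by Combes \cite{combes} and for Fell
bundles over groupoids by Sims and Williams \cite{sw}. What we add is that
here the linking algebra can be written down over $D$ before anything is
known about the bimodule.

In \S2 we collect the definitions. In \S3 we prove the faithfulness lemma,
and in \S4 the imprimitivity theorem.

\section{Preliminaries and basic definitions}

All groups are discrete, and tensor products are minimal. For a set $I$ we
write $E_{i,j}$, $i,j\in I$, for the matrix units in the algebra
$\K(\ell^2(I))$ of compact operators.

Let $\A=(A_s)_{s\in H}$ be a Fell bundle over a group $H$. We use the
following basic properties of its full cross sectional algebra $C^*(\A)$;
see \cite[Chapters 16 and 17]{exel} and \cite{quigg}. The fibers embed
isometrically in $C^*(\A)$ and have dense span. A map of $\A$ into a
$C^*$-algebra which is linear on fibers and preserves products and adjoints
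extends to a homomorphism of $C^*(\A)$. Finally, $a\mapsto a\otimes s$ for
$a\in A_s$ defines the \emph{dual coaction} $\delta_\A$ on $C^*(\A)$, whose
spectral subspaces are the fibers.

In the other direction, the spectral subspaces
$A_s=\{a\in A:\delta(a)=a\otimes s\}$ of a coaction
$\delta\colon A\to A\otimes C^*(H)$ form a Fell bundle $\A$. As in \cite{eq},
we work with coactions whose spectral subspaces have dense span. If
$(u_\nu)$ is an approximate identity of $A_e$, then
\begin{equation}\label{unit}
au_\nu\to a\qquad\text{for all }a\in A_s,
\end{equation}
because $\norm{a-au_\nu}^2=\norm{(1-u_\nu)a^*a(1-u_\nu)}$ and $a^*a\in A_e$.
Thus $(u_\nu)$ is also an approximate identity of $A$.

A \emph{covariant pair} for $(A,H,\delta)$ consists of nondegenerate
homomorphisms $\sigma$ of $A$ and $\mu$ of $c_0(H)$ into a common multiplier
algebra, with
\[
\sigma(a)\mu(\chi_t)=\mu(\chi_{st})\sigma(a)
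\qquad\text{for }a\in A_s,\ s,t\in H.
\]
Here $\chi_t$ is the indicator function of $\{t\}$. Let $(j_A,j_H)$ be the
universal covariant pair, and put $p_t=j_H(\chi_t)$. The \emph{crossed
product} $A\times_\delta H$ is the closed span of the elements $j_A(a)p_t$,
and the orthogonal projections $p_t$ sum strictly to $1$ in its multiplier
algebra. By universality, each covariant pair $(\sigma,\mu)$ gives a
homomorphism $\sigma\times\mu$ of the crossed product which sends $j_A(a)p_t$
to $\sigma(a)\mu(\chi_t)$. The \emph{dual action} is given by
$\widehat\delta_r(j_A(a)p_t)=j_A(a)p_{tr^{-1}}$.

Let $\Gamma_c(\A\times H)$ be the algebraic direct sum of the spaces
$(A_s,t)$, $s,t\in H$, where $(A_s,t)$ is a copy of $A_s$. The map
$(a,t)\mapsto j_A(a)p_t$ takes it onto a dense $^*$-subalgebra of
$A\times_\delta H$. We will see in Lemma~\ref{matrix} that this map is
injective, and we then identify $\Gamma_c(\A\times H)$ with its image.

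From now on $N$ is a normal subgroup of $G$, and $q\colon G\to Q:=G/N$ is the
quotient map. We abbreviate $q(s)$ to $\bar s$.

\begin{defn}[\cite{eq}]
Let $(D,Q,\delta)$ be a coaction with Fell bundle $\D$. The \emph{pull-back}
$q^*\D$ is the Fell bundle over $G$ whose fiber over $s$ is a copy
$(D_{\bar s},s)$ of the Banach space $D_{\bar s}$, with
\[
(a,s)(b,t)=(ab,st)\qquad\text{and}\qquad (a,s)^*=(a^*,s^{-1}).
\]
The \emph{induced coaction} $\Ind\delta$ is the dual coaction of $G$ on
$\Ind D:=C^*(q^*\D)$.
\end{defn}

\section{Matrix algebras and discrete coactions}

The following lemma is all we need to know about the norm of a crossed
product. Note that $\pi$ need not be injective, and that no grading of $D$ is
involved.

\begin{lem}\label{matrix}
Let $(A,H,\delta)$ be a coaction, and let $\pi$ be a homomorphism of $A$ onto
a $C^*$-algebra $D$ which is isometric on each spectral subspace. Then there
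is an injective homomorphism
$\Pi\colon A\times_\delta H\to D\otimes\K(\ell^2(H))$ with
\[
\Pi(j_A(a)p_t)=\pi(a)\otimes E_{st,t}\qquad\text{for }a\in A_s,\ s,t\in H.
\]
Moreover, the canonical map $\Gamma_c(\A\times H)\to A\times_\delta H$ is
injective.
\end{lem}

\begin{proof}
Let $\lambda$ be the left regular representation of $H$. Define homomorphisms
into $M(D\otimes\K(\ell^2(H)))$ by $\sigma=(\pi\otimes\lambda)\circ\delta$
and $\mu(\chi_t)=1\otimes E_{t,t}$, so that $\sigma(a)=\pi(a)\otimes\lambda_s$
for $a\in A_s$. They are nondegenerate, since $\pi(u_\nu)\otimes1$ and
$\sum_t1\otimes E_{t,t}$ converge strictly to $1$. They are covariant, since
$\lambda_sE_{t,t}=E_{st,t}=E_{st,st}\lambda_s$. Put $\Pi=\sigma\times\mu$.

Consider a finite sum $c=\sum_{s,t}j_A(a_{s,t})p_t$ with
$a_{s,t}\in A_{st^{-1}}$. Covariance gives $p_scp_t=j_A(a_{s,t})p_t$, and
$\pi(a_{s,t})$ is the $(s,t)$ entry of the matrix $\Pi(c)$. Hence
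\begin{equation}\label{estimate}
\norm{p_scp_t}\le\norm{a_{s,t}}=\norm{\pi(a_{s,t})}\le\norm{\Pi(c)}.
\end{equation}
Such sums are dense, so $\norm{p_scp_t}\le\norm{\Pi(c)}$ for every
$c\in A\times_\delta H$. If $\Pi(c)=0$, then all $p_scp_t$ vanish, and
therefore $c=0$. The last assertion also follows from \eqref{estimate}: if a
finite sum $c$ as above is zero, then so is every $a_{s,t}$.
\end{proof}

\section{Imprimitivity theorem}

Fix a coaction $(D,Q,\delta)$ with Fell bundle $\D$. We may in particular
start with any Fell bundle $\D$ over $Q$ and take $D=C^*(\D)$ and
$\delta=\delta_\D$; this is the setting of \cite[Theorem 4.1]{eq}. The two
crossed products and their dense subalgebras are
\begin{align*}
B&=\Ind D\times_{\Ind\delta}G,& B_0&=\Gamma_c(q^*\D\times G),\\
C&=D\times_\delta Q,& C_0&=\Gamma_c(\D\times Q).
\end{align*}
We write $(d,s,t)$ for the generator $((d,s),t)$ of $B_0$.

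We recall the bimodule of \cite{eq}. Let $X_0=\Gamma_c(\D\times G)$ be the
algebraic direct sum of the spaces $(D_\alpha,t)$, $\alpha\in Q$, $t\in G$.
For $r,s,t,v\in G$, $\alpha,\beta,\omega\in Q$, $a\in D_\alpha$,
$b\in D_\beta$ and $d\in D_{\bar s}$, put
\begin{equation}\label{operations}
\begin{aligned}
(d,s,r)\cdot(a,t)&=(da,st)
  &&\text{if }r=t,\\
(a,t)\cdot(b,\omega)&=(ab,t)
  &&\text{if }\alpha^{-1}\bar t=\beta\omega,\\
\lip{(a,t),(b,v)}{B_0}&=(ab^*,tv^{-1},v)
  &&\text{if }\alpha^{-1}\bar t=\beta^{-1}\bar v,\\
\rip{(a,t),(b,v)}{C_0}&=(a^*b,\beta^{-1}\bar v)
  &&\text{if }t=v.
\end{aligned}
\end{equation}
Each expression is $0$ when its condition fails, and the operations are
extended bilinearly or sesquilinearly. (In \cite{eq} the third condition is
written as $\alpha\beta^{-1}=\bar t\bar v^{-1}$.) The group $G$ acts on $B$
by the dual action, on $C$ by the inflation of the dual action, and on $X_0$
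by $\gamma$, where
\begin{equation}\label{actions}
\begin{aligned}
(\widehat{\Ind\delta})_r(d,s,t)&=(d,s,tr^{-1}),\\
(\Inf\widehat\delta)_r(b,\omega)&=(b,\omega\bar r^{-1}),\\
\gamma_r(a,t)&=(a,tr^{-1}).
\end{aligned}
\end{equation}

\begin{thm}[Echterhoff--Quigg]\label{imp}
With the operations \eqref{operations}, $X_0$ is a $B_0$--$C_0$
pre-imprimitivity bimodule, and its completion $X$ is a $B$--$C$
imprimitivity bimodule. Furthermore, $\gamma$ extends to an action of $G$ on
$X$, and $(X,\gamma)$ is a Morita equivalence between $\widehat{\Ind\delta}$
and $\Inf\widehat\delta$.
\end{thm}

\begin{proof}
Let $\Omega$ be the disjoint union of $G$ and $Q$, and extend the map
$s\mapsto\bar s$ to $\Omega$ by putting $\bar\omega=\omega$ for
$\omega\in Q$. We work in the $C^*$-algebra $D\otimes\K(\ell^2(\Omega))$. For
$I,J\in\{G,Q\}$ let
\[
L_{IJ}=\spn\{d\otimes E_{i,j}:
i\in I,\ j\in J,\ d\in D_{\bar\imath\,\bar\jmath^{\,-1}}\}.
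\]

\emph{The three blocks.} With $a,b,d$ as in \eqref{operations}, define linear
maps
\begin{align*}
\Phi&\colon B_0\to L_{GG},&\Phi(d,s,t)&=d\otimes E_{st,t},\\
\Psi&\colon C_0\to L_{QQ},&\Psi(b,\omega)&=b\otimes E_{\beta\omega,\omega},\\
\Theta&\colon X_0\to L_{GQ},&\Theta(a,t)&=a\otimes E_{t,\alpha^{-1}\bar t}.
\end{align*}
Each merely relabels the summands of a direct sum, and so is bijective. The
map $(d,s)\mapsto d$ on $q^*\D$ extends to a homomorphism of $\Ind D$ onto
$D$ which is isometric on each fiber. Lemma~\ref{matrix}, applied to this
homomorphism and to $\id_D$, shows that $\Phi$ and $\Psi$ extend to
isomorphisms of $C^*$-algebras
\[
B\cong\overline{L_{GG}}\qquad\text{and}\qquad C\cong\overline{L_{QQ}}.
\]

\emph{The operations.} Multiplying matrix units, we get
\begin{align*}
(d\otimes E_{sr,r})(a\otimes E_{t,\alpha^{-1}\bar t})
 &=da\otimes E_{st,\alpha^{-1}\bar t}
 &&\text{if }r=t,\\
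(a\otimes E_{t,\alpha^{-1}\bar t})(b\otimes E_{\beta\omega,\omega})
 &=ab\otimes E_{t,(\alpha\beta)^{-1}\bar t}
 &&\text{if }\alpha^{-1}\bar t=\beta\omega,\\
(a\otimes E_{t,\alpha^{-1}\bar t})(b\otimes E_{v,\beta^{-1}\bar v})^*
 &=ab^*\otimes E_{t,v}
 &&\text{if }\alpha^{-1}\bar t=\beta^{-1}\bar v,\\
(a\otimes E_{t,\alpha^{-1}\bar t})^*(b\otimes E_{v,\beta^{-1}\bar v})
 &=a^*b\otimes E_{\alpha^{-1}\bar v,\beta^{-1}\bar v}
 &&\text{if }t=v,
\end{align*}
and $0$ otherwise. Line by line, these are the images of the formulas
\eqref{operations}. So, identifying $B$, $C$ and $X_0$ with their images, we
have
\begin{equation}\label{products}
f\cdot x=fx,\quad x\cdot g=xg,\quad
\lip{x,y}{B_0}=xy^*,\quad\rip{x,y}{C_0}=x^*y
\end{equation}
for $f\in B_0$, $g\in C_0$ and $x,y\in X_0$. The algebraic axioms of a
pre-imprimitivity bimodule are now identities valid in every $^*$-algebra.
The positivity and boundedness axioms read
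\[
xx^*\ge0,\quad x^*x\ge0,\quad
x^*f^*fx\le\norm f^2x^*x,\quad xgg^*x^*\le\norm g^2xx^*,
\]
and these hold in every $C^*$-algebra.

\emph{Fullness.} Let $\{I,J\}=\{G,Q\}$, and let $d\otimes E_{i,k}$ be a
generator of $L_{II}$. Since $q$ is onto, there is $j\in J$ with
$\bar\jmath=\bar k$. If $(u_\nu)$ is an approximate identity of the unit
fiber of $\D$, then $d\otimes E_{i,j}\in L_{IJ}$ and
$u_\nu\otimes E_{j,k}\in L_{JI}=L_{IJ}^*$, and by \eqref{unit}
\[
(d\otimes E_{i,j})(u_\nu\otimes E_{j,k})
=du_\nu\otimes E_{i,k}\to d\otimes E_{i,k}.
\]
Thus both inner products have dense span, and $X_0$ is a pre-imprimitivity
bimodule. Its norm $\norm{x^*x}^{1/2}$ is the norm of
$D\otimes\K(\ell^2(\Omega))$. Hence $X=\overline{L_{GQ}}$, which is a
$B$--$C$ imprimitivity bimodule under the operations \eqref{products}.

\emph{Equivariance.} Let $G$ act on $\Omega$ by right translation on each of
$G$ and $Q$, and let $U$ be the corresponding unitary representation,
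$U_r\chi_i=\chi_{ir^{-1}}$. Then
\[
\Ad(1\otimes U_r)(d\otimes E_{i,j})=d\otimes E_{ir^{-1},jr^{-1}}.
\]
By the definitions of $\Phi$, $\Psi$ and $\Theta$, this action restricts on
$B$, $C$ and $X_0$ to the three actions \eqref{actions}. Its restriction to
$X$ therefore extends $\gamma$. Being an action by $^*$-automorphisms, it
respects all four operations \eqref{products}, which says that $(X,\gamma)$
is a Morita equivalence between $\widehat{\Ind\delta}$ and
$\Inf\widehat\delta$.
\end{proof}

The proof shows that $B$ arises from $C$ by repeating each row and column
once for every element of $N$. This gives an isomorphism, without any
countability assumption.

\begin{cor}
For every coaction $(D,G/N,\delta)$,
\[
\Ind D\times_{\Ind\delta}G\cong(D\times_\delta G/N)\otimes\K(\ell^2(N)).
\]
\end{cor}

\begin{proof}
Choose a bijection of $G$ onto $Q\times N$ of the form
$s\mapsto(\bar s,n_s)$. Conjugation by the resulting unitary
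$\ell^2(G)\to\ell^2(Q)\otimes\ell^2(N)$ takes $d\otimes E_{s,t}$ to
$d\otimes E_{\bar s,\bar t}\otimes E_{n_s,n_t}$. The condition
$d\in D_{\bar s\bar t^{-1}}$ does not involve $n_s$ or $n_t$, so
$\overline{L_{GG}}$ is carried onto
$\overline{L_{QQ}}\otimes\K(\ell^2(N))$.
\end{proof}

\begin{rem}
If $N=G$ and $D=\mathbb C$, then $\Ind D=C^*(G)$, the homomorphism
$\Ind D\to D$ is the trivial representation, and $\Phi$ is the familiar
isomorphism of the crossed product of $C^*(G)$ by its dual coaction onto
$\K(\ell^2(G))$. In general the isomorphism in the corollary depends on the
bijection chosen, and we do not assert that it is equivariant for
$\Inf\widehat\delta\otimes\id$. The maps $\Phi$, $\Psi$ and $\Theta$ involve
no choices.
\end{rem}

\end{document}
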